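\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title{On the dimensions of the $\GL(n,\C)$-character varieties\\ of a finitely generated group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the functions of $n$ that occur as the dimension of the $\GL(n,\C)$-character variety of a finitely generated group: they are exactly the superadditive functions of at most quadratic growth. In particular, this dimension can grow strictly between linearly and quadratically, even for groups with property (T). This answers a question of I.~Rapinchuk.
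\end{abstract}

\section{Introduction}

Let $G$ be a finitely generated group. Its semisimple representations of dimension $n$ are classified by the character variety
$$\chi_n(G)=\Hom(G,\GL(n,\C))//\GL(n,\C).$$
A large part of the literature on these varieties deals with one small value of $n$ at a time. When $n$ is allowed to vary, the most basic invariant is the function
$$\kappa_G(n)=\dim\chi_n(G),$$
which counts the parameters on which an $n$-dimensional representation of $G$ may depend.

Three behaviours are classical. The function $\kappa_G$ vanishes for irreducible lattices of higher rank, by Margulis superrigidity. It is linear for $\Z$, where $\kappa_\Z(n)=n$. It is quadratic for the free group of rank $r\geq2$, where it equals $(r-1)n^2+1$. Quadratic growth also occurs for Fuchsian groups \cite{LL}, and for the groups of the figure eight knot and of the Whitehead link \cite{Po}.

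Rapinchuk asked in \cite{Ra2} which rates of growth are possible for $\kappa_G$. He proved that $\kappa_G$ grows at least linearly unless it is identically zero. He also proved that it grows at most linearly for elementary Chevalley groups of rank at least two over finitely generated commutative rings, under a mild condition in types with a multiple bond. He left open the existence of a group of intermediate growth, meaning that
\begin{equation}\label{eq:interm}
\limsup_{n\to\infty}\frac{\kappa_G(n)}{n}=\infty\quad\mbox{and}\quad\liminf_{n\to\infty}\frac{\kappa_G(n)}{n^2}=0.
\end{equation}
It is reported in \cite{Ra2} that Kassabov had suggested an approach through proalgebraic completions. We are not aware of a published example.

We answer both questions by describing the functions $\kappa_G$ exactly, and not only up to an equivalence of growth rates. Recall that $f$ is \emph{superadditive} if $f(m+n)\geq f(m)+f(n)$ for all $m$ and $n$.

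\begin{theo}\label{thm:main}
Let $f$ be a function from the positive integers to the non-negative integers. There is a finitely generated group $G$ such that
$$\dim\chi_n(G)=f(n)\quad\mbox{for all }n\geq1$$
if and only if $f$ is superadditive and $f(n)=O(n^2)$. In that case $G$ can be chosen residually finite. It can be chosen to have Kazhdan's property (T) if and only if $f(2)=0$.
\end{theo}

The integer part of a superadditive function is superadditive, so we obtain at once groups satisfying \eqref{eq:interm}.

\begin{coro}\label{cor:powers}
For every real number $\alpha\in[1,2]$, there is a finitely generated group $G$ with $\kappa_G(n)=\lfloor n^\alpha\rfloor$, and a group $G'$ with property (T) and $\kappa_{G'}(n)=\lfloor n^\alpha/5\rfloor$.
\end{coro}

More generally, the function $ng(n)$ occurs whenever $g$ is non-decreasing with values in the non-negative integers and $g(n)\leq n$. Hence $\kappa_G(n)/n$ may tend to infinity arbitrarily slowly, and $\kappa_G(n)/n^2$ need not converge.

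Our construction controls whole components of the character varieties, and not just their dimensions. Kapovich and Millson \cite{KM} realised any affine variety over $\Q$, up to birational equivalence, inside a character variety of an Artin group. Rapinchuk \cite[Theorem 3]{Ra2} realised it biregularly, as the complement of the trivial character in some $\chi_n(G)$. Both results concern a single target group. We can prescribe a variety for every $n\geq3$ at the same time.

\begin{theo}\label{thm:components}
Let $c$ be a positive integer. For each $n\geq3$, let $Z_n\subset\C^{cn^2}$ be a non-empty algebraic set defined over $\Q$. There is a finitely generated group $\Gamma$ with property (T) such that, for every $n\geq3$, the classes of representations with Zariski dense image in $\SL(n,\C)$ form a union of connected components of $\chi_n(\Gamma)$, isomorphic to the disjoint union of two copies of $Z_n$.
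\end{theo}

The two copies are exchanged by taking dual representations. These results are about finitely generated groups, as is Rapinchuk's question. We do not know whether a finitely presented group can satisfy \eqref{eq:interm}.

Let $A_n$ be the ring generated by the coordinate functions on $Z_n$, and let $G_n$ be the subgroup of $\SL(n,A_n)$ generated by the elementary matrices. The group $\Gamma$ is a subgroup of the product of all the $G_n$. The point is that $c$ matrices of size $n$ have room for $cn^2$ parameters, so that $\Gamma$ can be finitely generated although the dimension of $Z_n$ is unbounded. We then compute dimensions in two steps.
\begin{itemize}
\item Each $G_n$ is a quotient of $\Gamma$. It provides a family of $n$-dimensional representations parametrised by $Z_n$, and hence a lower bound (Proposition \ref{pr:lower}).
\item Every finite-dimensional representation of $\Gamma$ factors through a product of finitely many $G_n$ (Proposition \ref{pr:factor}). Together with a rigidity theorem of Rapinchuk for the groups $G_n$, this gives the matching upper bound (Proposition \ref{pr:upper}).
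\end{itemize}

Finitely generated groups lying between the direct sum and the direct product of a sequence of groups go back to B.~H.~Neumann \cite{Ne}. With finite factors, they were used by Pyber \cite{Py} to produce intermediate subgroup growth, and by Kassabov and Nikolov \cite{KN} to prescribe profinite completions. Our construction is an analogue of theirs for proalgebraic completions, and is thus in the direction attributed to Kassabov in \cite{Ra2}. The device of handling matrix groups of unbounded size as $3\times3$ elementary groups over one non-commutative ring is due to Kassabov \cite{Ka}. Property (T) comes from the work of Ershov and Jaikin-Zapirain \cite{EJ}.

\medskip

Section \ref{s:group} contains the construction of $\Gamma$ and the proof of its finite generation. In Section \ref{s:char} we establish the two bounds and deduce Theorem \ref{thm:main}, assuming Proposition \ref{pr:factor}. That proposition is proved in Section \ref{s:factor}. Finally, Section \ref{s:param} parametrises the Zariski dense representations of $\Gamma$ and proves Theorem \ref{thm:components}.

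\section{The group $\Gamma$}\label{s:group}

We write $[x,y]=xyx^{-1}y^{-1}$. For a unital ring $A$, we denote by $e_{ab}(x)$ the elementary matrix with entry $x$ in position $(a,b)$, and by $E_n(A)$ the group generated by the elementary matrices of size $n$.

Fix an integer $c$ and algebraic sets $Z_n\subset\C^{cn^2}$, for $n\geq3$, as in Theorem \ref{thm:components}. Let $A_n$ be the unital ring of functions on $Z_n$ generated by the $cn^2$ coordinates, and let $G_n=E_n(A_n)$. The ring $A_n$ contains $\Z$. Since $Z_n$ is defined over $\Q$, the unital ring homomorphisms $A_n\to\C$ are exactly the evaluations at points of $Z_n$.

\subsection{A ring of sequences of matrices}

We work in the ring $\prod_{n\geq3}\mathrm M_n(A_n)$. To define one of its elements, we give the action of its $n$-th component on the standard basis $v_1,\dots,v_n$ of $A_n^n$, with the convention that $v_i=0$ for $i>n$. Consider the following elements.
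\begin{itemize}
\item The elements $s:v_i\mapsto v_{i+1}$ and $t:v_i\mapsto v_{3i}$, and their transposes $s^*$ and $t^*$.
\item For $j=1,2,3$, the coordinate projection $p_j$ onto the span of the $v_i$ with $i\equiv j$ modulo $3$.
\item Elements $y_1,\dots,y_c$ such that, for every $n$, the $cn^2$ entries of their $n$-th components are the coordinate functions on $Z_n$.
\end{itemize}
Let $R$ be the unital ring generated by these $c+7$ elements.

\begin{lem}\label{lem:sum}
The ring $R$ contains $\bigoplus_{n\geq3}\mathrm M_n(A_n)$.
\end{lem}

\begin{proof}
In the $n$-th component, $1-ss^*$ is the projection onto $v_1$ and $1-s^*s$ is the projection onto $v_n$. Hence, for $1\leq a,b\leq m$, the element
$$(s^*)^{m-a}\,(1-s^*s)\,s^{m-1}\,(1-ss^*)\,(s^*)^{b-1}$$
vanishes in every component but the $m$-th, where it is the matrix unit sending $v_b$ to $v_a$. Multiplying the $y_i$ by these matrix units on both sides, we can put any generator of $A_m$ in any position of the $m$-th component.
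\end{proof}

For $L\geq3$, let $R_{\geq L}$ be the ideal of elements of $R$ whose components of index $n<L$ vanish. Thus $R_{\geq3}=R$, and Lemma \ref{lem:sum} gives a decomposition of rings
\begin{equation}\label{eq:splitR}
R=\prod_{3\leq n<L}\mathrm M_n(A_n)\times R_{\geq L}.
\end{equation}

Assume now that $L=3^r$ with $r\geq1$. The element $P=t^r(t^*)^r$ is the projection onto the span of the $v_i$ with $i$ divisible by $L$. We set
\begin{equation}\label{eq:units}
u_{ab}=(s^*)^{L-a}\,P\,s^{L-b}\qquad(1\leq a,b\leq L).
\end{equation}
In the $n$-th component, $u_{ab}$ sends $v_{Lj+b}$ to $v_{Lj+a}$ for $0\leq j<\lfloor n/L\rfloor$, and kills the other basis vectors. So the $u_{ab}$ multiply like the matrix units of size $L$. Moreover $u_{ab}\in p_aRp_b$, where the indices of $p$ are read modulo $3$.

\begin{lem}\label{lem:ideal}
The two-sided ideal of $R$ generated by any one of the $u_{ab}$ is $R_{\geq L}$.
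\end{lem}

\begin{proof}
All the $u_{ab}$ generate the same ideal $I$, which contains $P=u_{LL}$ and lies in $R_{\geq L}$. It contains
$$e=\sum_{a=1}^Lu_{aa}\quad\mbox{and}\quad e'=\sum_{j=0}^{L-1}s^jP(s^*)^j.$$
In a component of index $n\geq L$, these are the projections onto the $v_i$ with $i\leq L\lfloor n/L\rfloor$ and with $i\geq L$ respectively. Therefore $e+e'-ee'\in I$ is the unit of $R_{\geq L}$.
\end{proof}

\subsection{Generators and property (T)}

For distinct $i,j\in\{1,2,3\}$, the set $U_{ij}=1+p_iRp_j$ is an abelian group of units of $R$, isomorphic to the additive group $p_iRp_j$.

\begin{defi}
We denote by $\Gamma$ the group generated by the six groups $U_{ij}$.
\end{defi}

Whenever $\{i,j,k\}=\{1,2,3\}$, a direct computation gives
\begin{equation}\label{eq:comm}
[1+a,1+b]=1+ab\qquad\mbox{for }a\in p_iRp_k\mbox{ and }b\in p_kRp_j.
\end{equation}
In the rest of this subsection we take $L=3$ in \eqref{eq:units} and write $q_k=u_{kk}$. The idempotent $q_k$ lies in $p_kRp_k$, and $Rq_kR=R$ by Lemma \ref{lem:ideal}. So $p_iRp_j$ is additively generated by the products $ab$ occurring in \eqref{eq:comm}. It follows that $[U_{ik},U_{kj}]=U_{ij}$. In particular, $\Gamma$ is perfect.

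We need two results from \cite{EJ}, namely Theorem 1.1 there and the theorem on $A_2$-systems in its Section 5.

\begin{theo}[Ershov and Jaikin-Zapirain]\label{thm:EJ}
\
\begin{enumerate}
\item If $B$ is a finitely generated associative unital ring, then $E_3(B)$ has property (T). In particular it is finitely generated.
\item Let $H$ be a group generated by six abelian subgroups $U_{ij}$, for distinct $i,j\in\{1,2,3\}$. Assume that, whenever $\{i,j,k\}=\{1,2,3\}$, the group $U_{ij}$ commutes with $U_{ik}$ and with $U_{kj}$, and $[U_{ik},U_{kj}]=U_{ij}$. Then there is $\varepsilon>0$ with the following property. A unitary representation of $H$ has a non-zero invariant vector as soon as some unit vector is moved less than $\varepsilon$ by every element of every $U_{ij}$.
\end{enumerate}
\end{theo}

\begin{prop}\label{pr:fg}
The group $\Gamma$ is finitely generated and has property (T).
\end{prop}

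\begin{proof}
We first check that the ring $B=q_1Rq_1$, with unit $q_1$, is finitely generated. Write $1=\sum_\ell\alpha_\ell q_1\beta_\ell$ in $R$, and insert this sum between any two consecutive letters of a word in the generators of $R$. This shows that $B$ is generated by the elements $q_1\beta g\alpha q_1$, where $g$ is a generator of $R$, $\alpha$ is $1$ or one of the $\alpha_\ell$, and $\beta$ is $1$ or one of the $\beta_\ell$.

Put $e=q_1+q_2+q_3$. The matrix units $u_{ab}$ identify $\mathrm M_3(B)$ with $eRe$. The map $g\mapsto g+1-e$ then identifies $E_3(B)$ with the subgroup $\Gamma_0$ of $\Gamma$ generated by the sets $1+q_iRq_j$, for $i\neq j$. By Theorem \ref{thm:EJ}, $\Gamma_0$ is finitely generated and has property (T).

For each pair $i\neq k$, use $Rq_kR=R$ to choose a finite decomposition
$$p_i=\sum_\ell a^{ik}_\ell\, b^{ik}_\ell,\qquad a^{ik}_\ell\in p_iRq_k,\quad b^{ik}_\ell\in q_kRp_i.$$
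Let $F\subset\Gamma$ be the finite set of all the elements $1\pm a^{ik}_\ell$ and $1\pm b^{ik}_\ell$. Let $\{i,j,k\}=\{1,2,3\}$. By \eqref{eq:comm} we have
\begin{align*}
1+z&=\prod_\ell\,[\,1+a^{ik}_\ell,\ 1+b^{ik}_\ell z\,]&&\mbox{for }z\in p_iRq_j,\\
1+z&=\prod_\ell\,[\,1+za^{jk}_\ell,\ 1+b^{jk}_\ell\,]&&\mbox{for }z\in p_iRp_j.
\end{align*}
In the first line, $1+b^{ik}_\ell z$ belongs to $\Gamma_0$. In the second line, $za^{jk}_\ell$ belongs to $p_iRq_k$, so the first line applies to it with $j$ and $k$ exchanged. Hence there is an integer $m$ such that every element of every $U_{ij}$ is a product of at most $m$ elements of $\Gamma_0\cup F$. In particular, $\Gamma$ is finitely generated.

Consider a unitary representation of $\Gamma$ with almost invariant vectors, and let $\eta>0$. As $\Gamma_0$ has property (T), sufficiently almost invariant unit vectors are close to $\Gamma_0$-invariant ones. So some unit vector is moved less than $\eta$ by every element of $\Gamma_0\cup F$, and thus less than $m\eta$ by every element of every $U_{ij}$. The groups $U_{ij}$ satisfy the assumptions of the second part of Theorem \ref{thm:EJ}. Taking $\eta$ small, we obtain a non-zero invariant vector.
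\end{proof}

\subsection{The quotients $G_n$}

The decomposition \eqref{eq:splitR} splits each $U_{ij}$ as a direct product, and therefore splits $\Gamma$. The factor of index $n$ is generated by the matrices $e_{ab}(x)$ with $x\in A_n$ and $a\not\equiv b$ modulo $3$. Since $n\geq3$, the other elementary matrices are commutators of these. We obtain
\begin{equation}\label{eq:splitG}
\Gamma=\prod_{3\leq n<L}G_n\times\Gamma_{\geq L},
\end{equation}
where $\Gamma_{\geq L}$ is generated by the groups $1+p_iR_{\geq L}\,p_j$ for $i\neq j$.

Thus each $G_n$ is a direct factor of $\Gamma$, and $\Gamma$ embeds in the product of all the $G_n$. Finitely generated commutative rings are residually finite. Hence so are the groups $G_n$, and so is $\Gamma$.

\section{The $\GL(n,\C)$-character varieties}\label{s:char}

\subsection{Generalities}

Let $G$ be a finitely generated group. The variety $\chi_n(G)$ is affine and defined over $\Q$. Its points are the conjugacy classes of semisimple representations, and its ring of regular functions over $\Q$ is generated by the traces of the elements of $G$ (see \cite{LM,Pr}).

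\begin{defi}
For a finite-dimensional complex representation $\rho$ of $G$, we denote by $d(\rho)$ the transcendence degree over $\Q$ of the field generated by the numbers $\tr\rho(g)$, for $g\in G$.
\end{defi}

The dimension of an affine variety defined over $\Q$ is the largest transcendence degree of one of its complex points. Therefore
\begin{equation}\label{eq:trdeg}
\kappa_G(n)=\max\{d(\rho):\rho\mbox{ semisimple of dimension }n\}.
\end{equation}
Both $d(\rho\oplus\rho')$ and $d(\rho\otimes\rho')$ are at most $d(\rho)+d(\rho')$. Moreover, $d(\rho)$ does not change when $\rho$ is restricted to a subgroup $\Delta$ of finite index. Indeed, every $g\in G$ has a positive power $g^m$ in $\Delta$, and the eigenvalues of $\rho(g)$ are algebraic over the field generated by the traces of the powers of $\rho(g^m)$.

The necessary conditions in Theorem \ref{thm:main} are standard.

\begin{prop}\label{pr:nec}
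The function $\kappa_G$ is superadditive and $\kappa_G(n)=O(n^2)$. If $G$ has property (T), then $\kappa_G(2)=0$.
\end{prop}

\begin{proof}
Direct sum defines a morphism $\chi_m(G)\times\chi_n(G)\to\chi_{m+n}(G)$. Its fibres are finite, since a semisimple representation has finitely many direct summands up to isomorphism. This gives superadditivity. If $G$ has $r$ generators, then $\kappa_G(n)\leq\dim\GL(n,\C)^r=rn^2$.

A group with property (T) fixes a point in each of its actions without inversion on a tree \cite{Wa}. For a finitely generated group with this fixed point property, all eigenvalues in all two-dimensional representations are algebraic integers \cite[Chapter I, Section 6.2]{Se}. So $\kappa_G(2)=0$ by \eqref{eq:trdeg}.
\end{proof}

\subsection{A lower bound for $\kappa_G$}

Let $f$ be superadditive, with $f(n)\leq cn^2$ for a positive integer $c$. As $f$ is non-negative, it is non-decreasing. For $n\geq2$ we put
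$$\delta_n=f(n)-f(1)\geq0.$$
For $n\geq3$, we take for $Z_n$ a coordinate subspace of $\C^{cn^2}$ of dimension $\delta_n$, and we let $\Gamma$ be the resulting group. The dimensions $1$ and $2$ are dealt with by two additional factors. Let $G_2=\Z^{\delta_2}\rtimes\Z/2\Z$, where $\Z/2\Z$ acts by inversion, and define
\begin{equation}\label{eq:G}
G=\Z^{f(1)}\times G_2\times\Gamma.
\end{equation}

For $n\geq3$ and $z\in Z_n$, evaluation at $z$ gives a representation
$$\rho_z:\Gamma\twoheadrightarrow G_n\longrightarrow\SL(n,\C).$$
The point $z$ can be read from its character, since for every $x\in A_n$
\begin{equation}\label{eq:trace}
\tr\rho_z\bigl(e_{12}(x)e_{21}(1)\bigr)=n+x(z).
\end{equation}

\begin{prop}\label{pr:lower}
The group \eqref{eq:G} satisfies $\kappa_G(n)\geq f(n)$ for all $n\geq1$.
\end{prop}

\begin{proof}
Choose a character $\psi$ of $\Z^{f(1)}$ whose values on a basis are algebraically independent. It settles the case $n=1$. For $n\geq2$, choose $\delta_n$ further complex numbers, algebraically independent over the field generated by the values of $\psi$.

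If $n=2$, these numbers define a character of $\Z^{\delta_2}$, and we let $\rho$ be the induced representation of $G_2$. The numbers chosen are eigenvalues of $\rho$, so they are algebraic over its trace field. If $n\geq3$, they define a point $z\in Z_n$, and we let $\rho=\rho_z$. They then lie in the trace field of $\rho$ by \eqref{eq:trace}. In both cases, the outer tensor product of $\psi$ and $\rho$ is a semisimple representation of $G$ of dimension $n$, and
$$d(\psi\otimes\rho)\geq f(1)+\delta_n=f(n).$$
We conclude by \eqref{eq:trdeg}.
\end{proof}

\subsection{An upper bound for $\kappa_G$}

We begin with the representations of a single factor. We use the following special case of \cite[Theorem 3.1(i)]{Ra2}, which refines the main theorem of \cite{Ra1}.

\begin{theo}[Rapinchuk]\label{thm:Rap}
Let $A$ be a finitely generated commutative ring, let $n\geq3$, and let $\rho:E_n(A)\to\GL(N,\C)$ be a semisimple representation. There are a finite index subgroup $\Delta\subset E_n(A)$, ring homomorphisms $\varphi_1,\dots,\varphi_k:A\to\C$ and a morphism of algebraic groups $\sigma:\SL(n,\C)^k\to\GL(N,\C)$ such that
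$$\rho(g)=\sigma\bigl(\varphi_1(g),\dots,\varphi_k(g)\bigr)\quad\mbox{for all }g\in\Delta.$$
\end{theo}

Here $\varphi_i$ is applied to the entries of $g$. We always discard the factors on which $\sigma$ is trivial, allowing $k=0$.

\begin{prop}\label{pr:upper}
For $n\geq2$, every semisimple representation $\rho$ of $G_n$ of dimension $N$ satisfies
$$d(\rho)\leq\delta_n\left\lfloor N/n\right\rfloor.$$
\end{prop}

\begin{proof}
Suppose that $n=2$. The $N$ characters of $\Z^{\delta_2}$ occurring in $\rho$, counted with multiplicity, are permuted by inversion. Those equal to their inverse take the values $\pm1$. The others form at most $\lfloor N/2\rfloor$ pairs $\{\psi,\psi^{-1}\}$, and the values of each pair generate a field of transcendence degree at most $\delta_2$. As $\Z^{\delta_2}$ has finite index in $G_2$, the bound follows.

Suppose that $n\geq3$, and apply Theorem \ref{thm:Rap}. Each irreducible summand of $\sigma$ is a tensor product of irreducible representations of the $k$ factors. If $j$ of the factors act non-trivially on it, its dimension is at least $n^j\geq jn$. Every factor acts non-trivially on some summand, so $kn\leq N$.

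All algebraic representations of $\SL(n)^k$ are defined over $\Q$. Hence the traces of the elements of $\rho(\Delta)$ lie in the field generated by $\varphi_1(A_n),\dots,\varphi_k(A_n)$. Each $\varphi_i$ is the evaluation at a point of $Z_n$, so this field has transcendence degree at most $k\dim Z_n=k\delta_n$.
\end{proof}

It remains to know that $\Gamma$ has no representations other than those coming from its factors. This is the main step, and it holds for any choice of the sets $Z_n$.

\begin{prop}\label{pr:factor}
Let $N\geq1$, and let $L$ be a power of $3$ with $L>3N$. Every representation $\Gamma\to\GL(N,\C)$ is trivial on $\Gamma_{\geq L}$, and hence factors through $\prod_{3\leq n<L}G_n$.
\end{prop}

Its proof occupies Section \ref{s:factor}. Let us first derive the main theorem from it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conditions are necessary by Proposition \ref{pr:nec}. Conversely, let $f$ satisfy them and let $G$ be the group \eqref{eq:G}. It is finitely generated and residually finite by Section \ref{s:group}. If $f(2)=0$, then $f(1)=\delta_2=0$, and $G=\Z/2\Z\times\Gamma$ has property (T) by Proposition \ref{pr:fg}.

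In view of Proposition \ref{pr:lower} and \eqref{eq:trdeg}, we have to prove that $d(\rho)\leq f(N)$ for every semisimple representation $\rho$ of $G$ of dimension $N$. Since $f$ is superadditive, we may assume that $\rho$ is irreducible. By Proposition \ref{pr:factor}, $\rho$ factors through a finite product $\Z^{f(1)}\times\prod_{2\leq n<L}G_n$. It is therefore the outer tensor product of a character of $\Z^{f(1)}$ and of irreducible representations $\rho_n$ of the groups $G_n$.

Let $N_n$ be the dimension of $\rho_n$, and let $k_n=\lfloor N_n/n\rfloor$. A product of integers at least $2$ is at least their sum, so
$$\sum_nk_nn\leq\sum_{N_n\geq2}N_n\leq\prod_nN_n=N.$$
Proposition \ref{pr:upper} gives
$$d(\rho)\leq f(1)+\sum_nk_n\bigl(f(n)-f(1)\bigr).$$
If all the $k_n$ vanish, the right-hand side is $f(1)\leq f(N)$. Otherwise it is at most
$$\sum_nk_nf(n)\leq f\Bigl(\sum_nk_nn\Bigr)\leq f(N).$$
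This proves that $\kappa_G=f$.
\end{proof}

\section{Representations of $\Gamma$: proof of Proposition \ref{pr:factor}}\label{s:factor}

We exhibit in $\Gamma$ a copy of $\SL(L,\Z)$ which is too large to act on $\C^N$, and whose normal closure contains $\Gamma_{\geq L}$. Note that $L\geq9$, since $L$ is a power of $3$ larger than $3N$.

\begin{lem}\label{lem:SL}
Every homomorphism $\tau:\SL(L,\Z)\to\GL(N,\C)$ is trivial.
\end{lem}

\begin{proof}
The even permutation matrices form a copy of the simple group $\mathrm{Alt}(L)$ in $\SL(L,\Z)$. It contains $(\Z/3\Z)^{L/3}$. This last group does not embed in $\GL(N,\C)$, because its image would be diagonalisable and $L/3>N$. So $\tau$ is trivial on $\mathrm{Alt}(L)$.

Conjugation by $\mathrm{Alt}(L)$ permutes the matrices $e_{ab}(1)$ transitively, so they all have the same image under $\tau$. The relation $e_{13}(1)=[e_{12}(1),e_{23}(1)]$ shows that this image is the identity. Finally, these matrices generate $\SL(L,\Z)$.
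\end{proof}

Let now $\rho:\Gamma\to\GL(N,\C)$ be a representation, and let $u_{ab}$ be the matrix units \eqref{eq:units} of size $L$. The formula
$$\theta(g)=1-\sum_au_{aa}+\sum_{a,b}g_{ab}u_{ab}$$
defines a homomorphism from $\SL(L,\Z)$ to the group of units of $R$, with $\theta(e_{ab}(1))=1+u_{ab}$. This element belongs to $\Gamma$ when $a\not\equiv b$ modulo $3$, and the corresponding matrices $e_{ab}(1)$ generate $\SL(L,\Z)$. So $\theta$ takes its values in $\Gamma$. By Lemma \ref{lem:SL}, the kernel of $\rho$ contains $1+u_{ab}$ for all $a\neq b$.

Let $\{i,j,k\}=\{1,2,3\}$ and let $x,y\in R$. Two applications of \eqref{eq:comm} give
$$1+p_i\,x\,u_{jk}\,y\,p_j=\Bigl[\bigl[1+p_ixu_{jj},\ 1+u_{jk}\bigr],\ 1+u_{kk}yp_j\Bigr].$$
The three elements on the right belong to $\Gamma$, and $1+u_{jk}$ lies in the normal subgroup $\ker\rho$. Hence the left-hand side lies in $\ker\rho$. By Lemma \ref{lem:ideal}, every element of $R_{\geq L}$ is a finite sum of elements $xu_{jk}y$. Thus $\ker\rho$ contains $1+p_iR_{\geq L}\,p_j$ for all $i\neq j$. These groups generate $\Gamma_{\geq L}$, and Proposition \ref{pr:factor} follows from \eqref{eq:splitG}.\qed

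\section{A parametrisation of the Zariski dense representations}\label{s:param}

We return to arbitrary sets $Z_n$ as in Theorem \ref{thm:components}, and we fix $n\geq3$. The representations $\rho_z$, for $z\in Z_n$, are defined as before. We denote by $\rho_z^*$ the dual of $\rho_z$. Both have Zariski dense image in $\SL(n,\C)$, since their images contain $\SL(n,\Z)$.

\begin{prop}\label{pr:param}
Every representation $\rho:\Gamma\to\SL(n,\C)$ with Zariski dense image is conjugate to $\rho_z$ or to $\rho_z^*$ for some $z\in Z_n$.
\end{prop}

\begin{proof}
By Proposition \ref{pr:factor}, $\rho$ factors through a finite product of groups $G_m$. The Zariski closures of their images are pairwise commuting normal subgroups of $\SL(n,\C)$. So one of them is the whole group, and the others are central. The central ones are trivial, because each $G_m$ is perfect. We may thus view $\rho$ as a representation of a single $G_m$.

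Apply Theorem \ref{thm:Rap} to it. We may assume that $\Delta$ is normal in $G_m$. The group $\rho(\Delta)$ is still Zariski dense, so $\sigma$ maps $\SL(m,\C)^k$ onto $\SL(n,\C)$. The images of the $k$ factors are pairwise commuting, non-trivial, connected normal subgroups, which forces $k=1$. Then $\sigma$ is an isogeny from $\SL(m,\C)$ to $\SL(n,\C)$. Hence $m=n$, and $\sigma$ is conjugate to the identity or to $g\mapsto{}^tg^{-1}$.

After conjugation, $\rho$ therefore agrees on $\Delta$ with a representation $\rho'$ equal to $\rho_z$ or $\rho_z^*$, for some $z\in Z_n$. For $g\in G_n$, the matrix $\rho(g)^{-1}\rho'(g)$ commutes with $\rho(\Delta)$, so it is scalar. These scalars define a character of the perfect group $G_n$, and thus $\rho=\rho'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:components}]
The group $\Gamma$ is finitely generated and has property (T) by Proposition \ref{pr:fg}. The maps $z\mapsto[\rho_z]$ and $z\mapsto[\rho_z^*]$ are morphisms from $Z_n$ to $\chi_n(\Gamma)$. By \eqref{eq:trace}, and the same formula for the inverse element, each coordinate of $z$ is the pull-back of a regular function on $\chi_n(\Gamma)$. So both maps are closed embeddings. Let $X$ and $X^*$ be their images. By Proposition \ref{pr:param}, $X\cup X^*$ is the set of classes of Zariski dense representations into $\SL(n,\C)$.

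Consider the subgroup $\SL(n,\Z)$ of $G_n\subset\Gamma$ and the restriction morphism
$$\chi_n(\Gamma)\longrightarrow\chi_n(\SL(n,\Z)).$$
Its target is finite, by \eqref{eq:trdeg} and Theorem \ref{thm:Rap} applied to $A=\Z$. Its fibres are therefore open and closed. The sets $X$ and $X^*$ lie in the fibres over the standard representation of $\SL(n,\Z)$ and over its dual, which are distinct since $n\geq3$.

Conversely, let $\rho$ represent a point of one of these two fibres. Its image lies in $\SL(n,\C)$ because $\Gamma$ is perfect. It contains a conjugate of $\SL(n,\Z)$, so it is Zariski dense. Hence $[\rho]\in X\cup X^*$. The sets $X$ and $X^*$ are thus equal to these two fibres. They are disjoint, open and closed in $\chi_n(\Gamma)$, and each is isomorphic to $Z_n$.
\end{proof}

\end{document}
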